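# The unitary dual of a Lie supergroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(G,\mathfrak g)$ be any finite-dimensional real Lie supergroup. We show that it has a faithful unitary representation exactly when no nontrivial sum of odd squares vanishes. We show that every irreducible unitary representation splits under $G$ into at most $2^{\dim\mathfrak g_1}$ irreducibles, and that the supergroup is type I whenever $G$ is. Both results rest on an equivalence of categories that extends the classification of super particles to all connected Lie supergroups. For solvable supergroups this equivalence yields the Auslander–Kostant orbit correspondence.

## 1. Introduction

A Lie supergroup is a pair $\mathcal G=(G,\mathfrak g)$. Here $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ is a finite-dimensional real Lie superalgebra, and $G$ is a second countable Lie group with Lie algebra $\mathfrak g_0$, acting compatibly on $\mathfrak g$. We do not assume that $G$ is connected.

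A *unitary representation* [CCTV] consists of an even unitary representation $\pi$ of $G$ on a separable graded Hilbert space $\mathcal H$, and a $G$-equivariant linear map $\rho$ from $\mathfrak g_1$ to odd symmetric operators on $\mathcal H^\infty$, such that
$$\rho(x)\rho(y)+\rho(y)\rho(x)=-i\,d\pi([x,y]).$$
We write $\operatorname{End}_{\mathcal G}(\mathcal H)\subset\operatorname{End}_G(\mathcal H)$ for the von Neumann algebras of even intertwiners. We call $\mathcal G$ *type I* if the first is always of type I. Put
$$n=\dim\mathfrak g_1,\qquad B_f(x,y)=f([x,y])\quad(f\in\mathfrak g_0^*,\ x,y\in\mathfrak g_1),\qquad \mathfrak g_0^+=\{f:B_f\ge0\}.$$

### Earlier results

Carmeli, Cassinelli, Toigo and Varadarajan [CCTV] classified the irreducible representations of semidirect products of super translation groups with Lie groups, including the super Poincaré groups. Salmasian [S] proved that for nilpotent supergroups they correspond, up to parity, to the orbits in $\mathfrak g_0^+$, and have finite length over $G$. He reports similar unpublished work of Duflo.

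Neeb and Salmasian found necessary conditions for faithful representations to exist, and proved a highest weight theorem for a large class of supergroups [NS1]. They also constructed a group $C^*$-algebra for $\mathcal G$, and proved that it is liminal for a class containing the nilpotent and classical simple supergroups [NS2].

Superalgebras with faithful finite-dimensional unitary representations are studied in [AN], and current superalgebras in [NY]. For unitary highest weight modules of basic classical superalgebras, see [J], [GV] and the recent papers [A1], [A2].

### New results

**Theorem A (Gelfand–Raikov theorem).** *For every Lie supergroup the following are equivalent.*

1. *There is a unitary representation with $\pi$ and $\rho$ injective.*
2. *If $x_1,\dots,x_k\in\mathfrak g_1$ and $\sum[x_j,x_j]=0$, then all $x_j=0$.*
3. *$B_f$ is positive definite for some $f\in\mathfrak g_0^*$.*

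The implications (1)⇒(2)⇔(3) are known [NS1]. The first follows from $-i\,d\pi([x,x])=2\rho(x)^2$. The equivalence follows by separating $0$ from the convex hull of $\{[x,x]:\|x\|=1\}$. The new assertion is (3)⇒(1).

We call $\mathfrak g$ *positive* if it satisfies (2). Every $\mathfrak g$ has a smallest graded ideal $\mathfrak r$ with positive quotient, and all unitary representations kill $\mathfrak r$. For connected, simply connected $G$, Theorem A shows that $\mathfrak r$ is exactly their common kernel in $\mathfrak g$.

**Theorem B (finite multiplets).** *For every unitary representation of every Lie supergroup there is a conditional expectation $\Phi:\operatorname{End}_G(\mathcal H)\to\operatorname{End}_{\mathcal G}(\mathcal H)$ such that*
$$A\le 2^n\,\Phi(A)\qquad\text{for all }A\ge0.$$
*Moreover:*

1. *Every irreducible representation of $\mathcal G$ is a direct sum of at most $2^n$ irreducible representations of $G$. This bound is attained for every $n$.*
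2. *If $G$ is type I, so is $\mathcal G$. If $C^*(G)$ is liminal, so is the $C^*$-algebra of $\mathcal G$.*

Real linear algebraic groups are type I [Di], so all real linear algebraic supergroups are type I.

For classification we may assume that $\mathfrak g$ is positive, after dividing by the common kernel of all unitary representations. Sections 2 and 3 construct an abelian subalgebra $\mathfrak t\subset\mathfrak g_0$, a closed subgroup $C\subset G$ normalizing $\mathfrak t$, a closed $C$-invariant set $\Lambda\subset\mathfrak t^*$, and finite-dimensional Clifford algebras $\mathrm{Cl}_\lambda$ for $\lambda\in\Lambda$. A *Clifford system* is a $C$-equivariant direct integral over $\Lambda$ of graded $\mathrm{Cl}_\lambda$-modules, in which $\exp X$ acts by $e^{i\lambda(X)}$ for $X\in\mathfrak t$.

**Theorem C (classification).** *Let $G$ be connected and $\mathfrak g$ positive. Passing to ground states is an equivalence from the category of unitary representations of $\mathcal G$ to the category of Clifford systems.*

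*Suppose that the $C$-orbits in $\Lambda$ are locally closed, as happens when the image of $G$ in $GL(\mathfrak g_1)$ is open in a real algebraic group. Then the irreducible representations correspond bijectively to the $C$-conjugacy classes of triples $(\lambda,S,W)$, where:*

- *$\lambda\in\Lambda$, and $S$ is an irreducible graded $\mathrm{Cl}_\lambda$-module;*
- *$W$ is an irreducible projective unitary representation of the stabilizer $C_{\lambda,S}$, with multiplier inverse to that of $S$, such that $\exp X$ acts on $S\otimes W$ by $e^{i\lambda(X)}$ for $X\in\mathfrak t$.*

For the super Poincaré group, $C=G$ and $\Lambda$ is the closed forward light cone. We do not give a closed formula for $\Lambda$ in general. Proposition 5.1 reduces membership in $\Lambda$ to finitely many matrix inequalities and to unitarity of lowest weight modules for an ordinary Lie algebra.

In the solvable case the answer is explicit. For $f\in\mathfrak g_0^+$, let $S$ be an irreducible graded module for the Clifford algebra of $\mathfrak g_1/\operatorname{rad}B_f$. The stabilizer $G_{f,S}$ of $f$ and of the class of $S$ has two double covers. One is the metaplectic cover defined by $\mathfrak g_0/\mathfrak g_0(f)$. The other is the spin cover, which acts on $S$ by even unitaries (in odd rank, reflections act by involutions). Let $\widetilde G_{f,S}$ be their *sum*, the double cover defined by the product of their cocycles.

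An *orbit datum* is a triple $(f,S,\tau)$, where $\tau$ is an irreducible unitary representation of $\widetilde G_{f,S}$ with differential $if\cdot\mathrm{id}$. We require $\tau$ to be *genuine*: the nontrivial element over $1$ acts by $-1$.

**Theorem D (orbit method).** *Let $G$ be connected, simply connected and solvable. The construction in Section 6 maps the $G$-conjugacy classes of orbit data injectively into the unitary dual of $\mathcal G$. It is a bijection if $\mathcal G$ is type I, in particular if $G$ is type I.*

*If $G$ is exponential, the irreducible representations up to parity correspond bijectively to $\mathfrak g_0^+/G$.*

This extends the classifications of Auslander–Kostant [AK] and of Salmasian [S].

Our use of ground states is modelled on [N], [NR] and [NS1]. The inequality in Theorem B is a finite index condition in the sense of Pimsner and Popa [PP].

## 2. An energy element

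In Sections 2, 3 and 5, $\mathfrak g$ is positive. Let $\mathfrak h=[\mathfrak g_1,\mathfrak g_1]\oplus\mathfrak g_1$, an ideal of $\mathfrak g$. Let $H\subset G$ be the connected normal Lie subgroup with Lie algebra $\mathfrak h_0$. It need not be closed.

That $\mathfrak h_0$ has a compactly embedded Cartan subalgebra is known [NS1]. We need a sharper statement, which we prove by the logarithmic derivative method of Koszul and Vinberg.

**Lemma 2.1.** *There is $f_0\in\mathfrak h_0^*$ with $B_{f_0}>0$ and the following properties. Let $x_1,\dots,x_n$ be $B_{f_0}$-orthonormal, and put*
$$E=\sum_j[x_j,x_j],\qquad \mathfrak c=\ker(\operatorname{ad}E|_{\mathfrak h})=\mathfrak t\oplus\mathfrak c_1 .$$

*(a) We have $[\mathfrak t,\mathfrak c]=0$ and $f_0([\mathfrak t,\mathfrak h_0])=0$. The closure $K$ of $e^{\operatorname{ad}\mathfrak t}$ in $\operatorname{Aut}\mathfrak h$ is a compact torus.*

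*(b) We have $f_0([X,[X,E]])>0$ for $X\in\mathfrak h_0\setminus\mathfrak t$.*

*Proof.* For each $f\in\mathfrak h_0^*$ with $B_f>0$, define $E_f$ by the same formula. It is the differential at $f$ of $\log\det B_f$. The Hessian of this function is $\xi\mapsto-\operatorname{tr}\big((B_f^{-1}B_\xi)^2\big)$, which is negative definite because $\mathfrak h_0=[\mathfrak g_1,\mathfrak g_1]$. Write it as $-J$, with $J:\mathfrak h_0^*\to\mathfrak h_0$.

The map $f\mapsto E_f$ is therefore open. It is also equivariant, so
$$[X,E_f]=-J(X\cdot f),\qquad f([X,[X,E_f]])=\langle X\cdot f,\,J(X\cdot f)\rangle .$$
Thus the centralizer of $E_f$ in $\mathfrak h_0$ is the stabilizer of $f$, and (b) holds for every $f$. The stabilizer acts on $\mathfrak g_1$ by $B_f$-skew operators. Since $\mathfrak g_1$ generates $\mathfrak h$, the stabilizer generates a relatively compact subgroup of $\operatorname{Aut}\mathfrak h$. In particular $\operatorname{ad}E_f$ is semisimple on $\mathfrak h$.

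Choose $f_0$ so that $\dim\mathfrak c$ is minimal. For small $X\in\mathfrak t$, the element $E+X$ is again some $E_f$. The operator $\operatorname{ad}(E+X)$ preserves $\mathfrak c$ and is invertible on $[E,\mathfrak h]$. By minimality it vanishes on $\mathfrak c$. Hence $[\mathfrak t,\mathfrak c]=0$. ∎

Let $\mathfrak h^\alpha=\{x\in\mathfrak h_{\mathbb C}:[X,x]=i\alpha(X)x\text{ for }X\in\mathfrak t\}$. No nonzero weight vanishes on $E$, so
$$\mathfrak h_{\mathbb C}=\mathfrak n^+\oplus\mathfrak c_{\mathbb C}\oplus\mathfrak n^-,\qquad \mathfrak n^\pm=\bigoplus_{\pm\alpha(E)>0}\mathfrak h^\alpha .$$
We extend each $\lambda\in\mathfrak t^*$ by zero on $\mathfrak n^\pm$. In this sense $f_0\in\mathfrak t^*$.

Define a Hermitian form on $\mathfrak n_0^+$ by $h_\lambda(x,y)=-i\lambda([\bar y,x])$. Distinct root spaces are orthogonal. For $x\in\mathfrak n_0^+$ of weight $\alpha$ and $X=x+\bar x$,
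$$\lambda([X,[X,E]])=2\alpha(E)\,h_\lambda(x,x).\tag{2.1}$$
Hence $h_{f_0}>0$.

Let $T=\exp\mathfrak t\subset H$. Let $C$ be the closed subgroup of $G$ whose action on $\mathfrak h$ commutes with $K$. Equivalently, $C$ preserves every $\mathfrak h^\alpha$. Let $\widetilde H$ be the universal cover of $H$.

**Lemma 2.2.** *The subgroup $HC$ is open and of finite index in $G$. The inverse image of $C$ in $\widetilde H$ is $\exp\mathfrak t$.*

*Proof.* For an even derivation $\delta$ of $\mathfrak h$ we have $[\delta,\operatorname{ad}X]=\operatorname{ad}(\delta X)$. So every such derivation is the sum of an inner one and a $K$-invariant one. Thus $\operatorname{Ad}(H)\,Z_{\operatorname{Aut}\mathfrak h}(K)$ is open in the real algebraic group $\operatorname{Aut}\mathfrak h$, and therefore has finite index. Its inverse image in $G$ is $HC$.

We now use the standard fact that the centralizer of a compact torus in a connected Lie group is connected. The centralizer of $K$ in $\operatorname{Ad}(H)K$ has the same Lie algebra as $K$, so it equals $K$. If $h\in\widetilde H$ maps into $C$, it follows that $\operatorname{Ad}h\in K$. Then $h$ commutes with $\exp\mathfrak t$, so it lies in the fixed group $\widetilde H^K$. The same fact, applied in $\widetilde H\rtimes K$, shows that $\widetilde H^K$ is connected. Its Lie algebra is $\mathfrak t$. ∎

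## 3. Ground states: proof of Theorem C

In this section we assume only that $G=HC$. By Lemma 2.2 this holds if $G$ is connected.

### The set $\Lambda$ and Clifford systems

Let $U$ be the $*$-algebra generated by symbols $\hat x$, linear in $x\in\mathfrak h_{\mathbb C}$, with $\hat x^*=\hat{\bar x}$ and relations
$$\hat X\hat y-\hat y\hat X=-i\widehat{[X,y]}\quad(X\text{ even}),\qquad \hat x\hat y+\hat y\hat x=\widehat{[x,y]}\quad(x,y\text{ odd}).$$
After rescaling the generators, this is the enveloping algebra of $\mathfrak h_{\mathbb C}$. In a unitary representation it acts on $\mathcal H^\infty$ by $\hat X=-i\,d\pi(X)$ and $\hat x=\rho(x)$. The basic identity is
$$\hat E=2\sum_j\hat x_j^2.\tag{3.1}$$
Write $U_0$, $U^+$ and $U(\mathfrak c)$ for the subalgebras generated by $\mathfrak h_0$, $\mathfrak n^+$ and $\mathfrak c$. Let $\mathsf p:U\to U(\mathfrak c)$ be the projection along $\mathfrak n^+U+U\mathfrak n^-$. It is a $U(\mathfrak c)$-bimodule map, and it commutes with $*$ and with $C$.

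For $\lambda\in\mathfrak t^*$, define $\operatorname{tr}_\lambda:U(\mathfrak c)\to\mathbb C$ as follows. Substitute $\lambda(X)$ for $\hat X$, identify the resulting algebra with $\bigwedge\mathfrak c_{1,\mathbb C}$ by antisymmetrization, and take the constant term. Put
$$\langle a,b\rangle_\lambda=\operatorname{tr}_\lambda\mathsf p(b^*a),\qquad \Lambda=\{\lambda\in\mathfrak t^*:\langle a,a\rangle_\lambda\ge0\text{ for all }a\in U\}.$$
The form is polynomial in $\lambda$, and $\Lambda$ is closed and $C$-invariant. For $\lambda\in\Lambda$ and $x\in\mathfrak g_1$ we have $B_\lambda(x,x)=2\langle\hat x,\hat x\rangle_\lambda\ge0$.

Whenever $B_\lambda\ge0$ on $\mathfrak c_1$, let $\mathrm{Cl}_\lambda$ be the Clifford $C^*$-algebra of $\mathfrak c_1$ modulo the radical of this form. It is a graded simple quotient of $U(\mathfrak c)$, on which $\operatorname{tr}_\lambda$ is a faithful trace. By the bimodule property, such a $\lambda$ belongs to $\Lambda$ exactly when all matrices $(\mathsf p(a_i^*a_j))_{i,j}$ are positive over $\mathrm{Cl}_\lambda$.

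Let $\mathcal A$ be the $C^*$-algebra of sections of $\lambda\mapsto\mathrm{Cl}_\lambda\rtimes\mathbb Z_2$ generated by the products $\varphi a$, where $\varphi\in C_c(\Lambda)$ and $a\in U(\mathfrak c)\rtimes\mathbb Z_2$. The group $\mathbb Z_2$ implements the grading. The field is continuous, since $x\mapsto B_\lambda^{1/2}x$ embeds each $\mathrm{Cl}_\lambda$ in a fixed Clifford algebra. So $\mathcal A$ is separable and liminal, and its spectrum is the set of pairs $(\lambda,S)$. For each $\lambda$ there are one or two modules $S$, related by parity change.

A **Clifford system** is a nondegenerate covariant representation $\mathcal K$ of $(\mathcal A,C)$ in which $\exp X$ acts as the function $e^{i\lambda(X)}$ for $X\in\mathfrak t$. Equivalently, it consists of:

- an even unitary representation of $C$ on a graded space $\mathcal K$, with $\mathfrak t$-spectrum in $\Lambda$;
- a graded, $C$-covariant $*$-representation of $U(\mathfrak c)$, extending the action of $\mathfrak t$, on the space $\mathcal K_c$ of vectors with compact $\mathfrak t$-spectrum.

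### Vectors of bounded energy

Let $\mathcal H$ be a unitary representation of $\mathcal G$. By (3.1), the self-adjoint generator $\hat E$ is nonnegative. Let $\mathcal H_{\le R}$ be its spectral subspace for $[0,R]$, and put $\mathcal D=\bigcup_R\mathcal H_{\le R}$.

**Lemma 3.1.** *The action of $U$ on $\mathcal D\cap\mathcal H^\infty$ extends to a $C$-covariant $*$-representation on $\mathcal D$, by operators bounded on each $\mathcal H_{\le R}$. For $x\in\mathfrak h^\alpha$, the operator $\hat x$ shifts the $\mathfrak t$-spectrum by $\alpha$. Every vector of $\mathcal D$ is analytic for every $\hat x$.*

*Proof.* The group $e^{t\operatorname{ad}E}$ grows polynomially on $\mathfrak g_0$, because it is bounded on $\mathfrak h_0$ and trivial on $\mathfrak g_0/\mathfrak h_0$. By Fourier inversion, $\varphi(\hat E)$ preserves $\mathcal H^\infty$ for $\varphi\in C_c^\infty(\mathbb R)$. Hence $\mathcal H_{\le R}$ lies in the closure of $\mathcal H^\infty\cap\mathcal H_{\le R+1}$.

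On smooth vectors, the shift property follows from $\pi(\exp X)\hat x=e^{i\alpha(X)}\hat x\,\pi(\exp X)$. So each generator raises energy by at most $d=\max_\alpha\alpha(E)$. By (3.1), $\|\hat x_jv\|^2\le\frac12\langle\hat Ev,v\rangle$. Even generators are quadratic in odd ones, so there is a constant $c$ with
$$\|\hat xv\|\le c\,\|x\|\,(R+1)\|v\|\qquad(x\in\mathfrak h_{\mathbb C},\ v\in\mathcal H^\infty\cap\mathcal H_{\le R}).\tag{3.2}$$
The action now extends by continuity. Since $\mathfrak t$ acts boundedly on $\mathcal H_{\le R}$, the space $\mathcal D$ consists exactly of the vectors with compact $\mathfrak t$-spectrum. In particular it is $C$-invariant. Finally,
$$\|\hat x^kv\|\le(c\|x\|)^k\prod_{j<k}(R+jd+1)\,\|v\|,$$
which gives analyticity. ∎

By Nelson's theorem, $\hat x$ is essentially self-adjoint on $\mathcal D$ for real homogeneous $x$. Its closure is then also the closure of $\hat x|_{\mathcal H^\infty}$.

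Define the **ground space** to be $\mathcal K=(\mathfrak n^+\mathcal D)^\perp$. It is $C$-invariant. The space $\mathcal K_c=\mathcal K\cap\mathcal D$ consists of the vectors in $\mathcal D$ killed by $\mathfrak n^-$. Thus $U(\mathfrak c)$ preserves $\mathcal K_c$, and
$$\langle av,bw\rangle=\langle\mathsf p(b^*a)v,w\rangle\qquad(a,b\in U,\ v,w\in\mathcal K_c).\tag{3.3}$$

Disintegrate $\mathcal K$ over $\mathfrak t^*$. Almost every nonzero fibre is a graded $*$-module for $U(\mathfrak c)$, hence a faithful $\mathrm{Cl}_\lambda$-module. Formula (3.3), applied to a countable basis of $U$, shows that almost every such $\lambda$ lies in $\Lambda$. So $\mathcal K$ is a Clifford system.

### The functor is fully faithful

We first show that $U\mathcal K_c=U^+\mathcal K_c$ is dense in $\mathcal H$. Its orthogonal complement is $T$-invariant. If the complement is nonzero, it meets $\mathcal D$ in a nonzero $U$-submodule. The algebra $\mathfrak n^-$ acts locally nilpotently on $\mathcal D$, since it lowers energy by at least a fixed positive amount. The submodule therefore contains a nonzero vector of $\mathcal K_c$, a contradiction.

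It follows that an intertwiner is determined by its restriction to $\mathcal K$.

For fullness, take direct sums and recall that a von Neumann algebra is spanned by its unitaries. It then suffices to extend a unitary automorphism $A$ of the system $\mathcal K$. By (3.3), the rule $av\mapsto aAv$ defines a unitary operator on $\mathcal H$. It commutes with $C$, and by continuity with $U$ on $\mathcal D$. It therefore commutes with the closures of the $\hat x$, and hence with $H$, with $G=HC$ and with $\rho$.

### The functor is essentially surjective

Let $\mathcal K$ be a Clifford system. Let $\mathfrak n^-$ act on $\mathcal K_c$ by zero, and form the induced $U$-module $U^+\otimes\mathcal K_c$. Give it the form (3.3), which is semidefinite by the definition of $\Lambda$. Let $\mathcal D_1$ be the quotient by the null vectors, and $\mathcal H$ its completion.

The group $C$ acts by $c(a\otimes v)=c(a)\otimes cv$. This action is unitary. It is continuous because $v\mapsto a\otimes v$ is bounded on each compact spectral subspace. The generators of $T$ extend the operators $\hat X$, $X\in\mathfrak t$. The space $\mathcal D_1$ is stable under their spectral projections and consists of vectors of bounded energy.

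The proof of (3.2) thus applies on $\mathcal D_1$, and its vectors are analytic for every $\hat x$. A skew-symmetric representation of a Lie algebra on a dense invariant domain of such vectors integrates to the simply connected group [FSSS]. We obtain a unitary representation of $\widetilde H$, and by covariance one of $\widetilde H\rtimes C$.

By Lemma 2.2, the kernel of $\widetilde H\rtimes C\to G$ consists of the pairs $(\exp X,\exp(-X))$ with $X\in\mathfrak t$. These act trivially, so we have a representation $\pi$ of $G$.

It remains to define $\rho$. The space $\mathcal D_1$ is dense in the Fréchet space $\mathcal E=\bigcap_k\operatorname{dom}\hat E^k$. For odd $x\in\mathfrak h^\alpha$ and $v\in\mathcal D_1$, (3.1) gives
$$\|(\hat E+1)^k\hat xv\|=\|\hat x(\hat E+1+\alpha(E))^kv\|\le c_k\|x\|\,\|(\hat E+1)^{k+1}v\|.$$
So $U$ acts continuously on $\mathcal E$. The generators of $H$ are closed operators, so $\mathcal E$ is exactly the space of $H$-smooth vectors. It is $G$-invariant and contains $\mathcal H^\infty$.

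The relation $\pi(g)\hat x=\widehat{gx}\,\pi(g)$ holds on $\mathcal E$ for $g\in C$ by construction. It holds for $g\in H$ because, for $X\in\mathfrak h_0$ and $v\in\mathcal E$, the function
$$t\mapsto\pi(\exp tX)\,\widehat{e^{-t\operatorname{ad}X}x}\;\pi(\exp(-tX))v$$
has derivative zero. So it holds for all $g\in G$. For $v\in\mathcal H^\infty$, it shows that $g\mapsto\pi(g)\hat xv$ is smooth. Thus $\rho(x)=\hat x|_{\mathcal H^\infty}$ defines a unitary representation of $\mathcal G$.

Its ground space is $\mathcal K$, because $\mathfrak n^-$ kills $\mathcal K_c$ and $\mathcal D_1=\mathcal K_c\oplus\mathfrak n^+\mathcal D_1$ orthogonally. This proves the equivalence.

### Little groups

By the Mackey–Takesaki theorem [Ta], the irreducible systems carried by the orbit of $(\lambda,S)$ are exactly the systems
$$\operatorname{Ind}_{C_{\lambda,S}}^C(S\otimes W),\tag{3.4}$$
with $W$ as in Theorem C and unique up to equivalence. The spectral measure of an irreducible system is ergodic. If the orbits in $\Lambda$ are locally closed, it is carried by a single orbit. If the image of $G$ is open in a real algebraic group, the same is true of the image of $C$, and the orbits are locally closed. Theorem C is proved. ∎

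## 4. Finite index: proof of Theorem B

Divide $\mathcal G$ by the kernel of the given representation, so that $\mathfrak g$ is positive. Apply Section 3 to $(HC,\mathfrak g)$.

Let $U^+_\gamma$ be the part of $U^+$ of weight $\gamma$. The closures of the spaces $U^+_\gamma\mathcal K_c$ are mutually orthogonal by (3.3), and they span $\mathcal H$. We call them *levels*, and write $P_\gamma$ for their projections. Let $\Gamma$ be the finite set of weights of $\bigwedge\mathfrak n_1^+$. By the Poincaré–Birkhoff–Witt theorem (PBW),
$$U^+_\gamma\subset\mathfrak n_0^+U^+\qquad(\gamma\notin\Gamma).\tag{4.1}$$

**Step 1: disintegration.** Write $\mathcal K=\int^\oplus_\Lambda\bigoplus_SS\otimes W_{\lambda,S}\,d\nu(\lambda)$. Let $L_{\lambda,S}$ be the Hilbert space obtained from $U^+\otimes S$ with the form (3.3). That formula gives
$$\mathcal H=\int_\Lambda^\oplus\mathcal H^\lambda\,d\nu(\lambda),\qquad\mathcal H^\lambda=\bigoplus_SL_{\lambda,S}\otimes W_{\lambda,S}.$$
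The Gram–Schmidt process, applied first to $\mathfrak c_1$ and then to each level, supplies Borel fields of modules $S$ and of orthonormal bases. On level $\gamma$ of $\mathcal H^\lambda$, the algebra $\mathfrak t$ acts with weight $\lambda+\gamma$.

Let $\mathsf P$ be the algebra of even bounded operators that commute with $T$ and, on $\mathcal D$, with $U$. The argument for full faithfulness gives
$$\mathsf P=\int^\oplus_\Lambda\bigoplus_S1\otimes B(W_{\lambda,S})\,d\nu(\lambda).$$

**Step 2: a Gibbs expectation.** Fix $\beta>0$. By PBW, $e^{-\beta\hat E}$ has finite trace on $L_{\lambda,S}$. Let $\omega_{\lambda,S}$ be the state whose density is proportional to it. For $A\in B(\mathcal H^\lambda)$ with diagonal blocks $A_{SS}$, put
$$\Phi^\lambda(A)=\bigoplus_S1\otimes(\omega_{\lambda,S}\otimes\mathrm{id})(A_{SS}).$$
This is a conditional expectation, and it preserves the weight
$$\operatorname{Tr}_\beta(A)=\operatorname{Tr}\big(e^{-\beta\hat E/2}Ae^{-\beta\hat E/2}\big)\qquad(A\ge0).$$

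For $A\in\pi(T)'$, put $A^\natural=\sum_\gamma P_\gamma AP_\gamma$. On a fixed level, functions of $\lambda$ are functions of $\mathfrak t$. So $A^\natural$ commutes with them and is decomposable. Define
$$\Phi_\beta(A)=\int^\oplus_\Lambda\Phi^\lambda(A^\natural_\lambda)\,d\nu(\lambda).$$
This is a normal conditional expectation from $\pi(T)'$ onto $\mathsf P$.

It is $C$-equivariant. Indeed, up to the Radon–Nikodym factor, $c\in C$ maps $L_{\lambda,S}\otimes W_{\lambda,S}$ to $L_{c\lambda,cS}\otimes W_{c\lambda,cS}$ by a tensor product of unitaries that preserves levels. The density of $\omega_{\lambda,S}$ on level $\gamma$ is proportional to $e^{-\beta\gamma(E)}$, so the states correspond.

**Step 3: the lower bound.** Let $\alpha_1,\dots,\alpha_n$ be the weights of $\mathfrak g_{1,\mathbb C}$ with multiplicity, and put
$$c_\beta=\prod_{j=1}^n\big(1+e^{-\beta\alpha_j(E)}\big).$$
We claim that every nonzero even projection $p$ commuting with $H$ satisfies
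$$\|\Phi_\beta(p)\|\ge c_\beta^{-1}.\tag{4.2}$$

By local nilpotence, $p\mathcal D$ contains a nonzero homogeneous vector $v$ with $\mathfrak n_0^-v=0$. After applying a spectral projection, we may assume that the $\mathfrak t$-spectrum of $v$ lies in a ball $O$ so small that the sets $O-\gamma$, $\gamma\in\Gamma$, are disjoint. By (4.1), $v=\sum_{\gamma\in\Gamma}P_\gamma v$. The vector $P_\gamma v$ is supported over $\lambda\in O-\gamma$.

Let $m$ be the sum of the translates to $O$ of the measures $\nu|_{O-\gamma}$. The part of $\mathcal H$ over $\bigcup_\gamma(O-\gamma)$ can be regrouped as
$$\int_O^\oplus\mathcal F_\mu\,dm(\mu),\qquad\mathcal F_\mu=\bigoplus_{\gamma\in\Gamma}\mathcal H^{\mu-\gamma}.$$
Here a summand is omitted where its Radon–Nikodym derivative vanishes. Each component $v_\mu$ is a weight vector of weight $\mu$.

Let $q_\mu\le r_\mu$ be the projections onto the closures of $U_0v_\mu$ and $Uv_\mu$, and put $q=\int^\oplus q_\mu\,dm$. The range of $q$ is the closed span of the vectors $a\,\varphi(\mathfrak t)v$, with $a\in U_0$ and $\varphi$ bounded Borel. Hence $q\le p$, and $q$ commutes with $T$.

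Let $\Psi_\mu$ be the expectation on $B(\mathcal F_\mu)$ that takes the diagonal blocks and applies the maps $\Phi^{\mu-\gamma}$. It preserves $\operatorname{Tr}_\beta$. Within a weight space of $\mathcal F_\mu$, the decomposition by levels coincides with the decomposition by summands. Therefore
$$\Phi_\beta(q)=\int^\oplus_O\Psi_\mu(q_\mu)\,dm(\mu).$$

The projection $r_\mu$ is even and commutes with $T$ and $U$, so it lies in the range of $\Psi_\mu$. Thus $\Psi_\mu(q_\mu)$ is supported in $r_\mu$, and $\Psi_\mu(q_\mu)\le\|\Phi_\beta(q)\|\,r_\mu$ almost everywhere.

By PBW, $Uv_\mu$ is a weight-preserving linear image of $\bigwedge\mathfrak g_{1,\mathbb C}\otimes U_0v_\mu$. This gives the last inequality in
$$\operatorname{Tr}_\beta q_\mu=\operatorname{Tr}_\beta\Psi_\mu(q_\mu)\le\|\Phi_\beta(q)\|\operatorname{Tr}_\beta r_\mu\le\|\Phi_\beta(q)\|\,c_\beta\operatorname{Tr}_\beta q_\mu .$$
Where $v_\mu\neq0$, the lowest weight module $U_0v_\mu$ has $0<\operatorname{Tr}_\beta q_\mu<\infty$. Since $q\le p$, this proves (4.2).

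**Step 4: conclusion.** Let $A\ge0$ be even and commute with $H$. Applying (4.2) to spectral projections of $A$ gives $\|A\|\le c_\beta\|\Phi_\beta(A)\|$. Apply this inequality to $b^{-1/2}Ab^{-1/2}$, where $b=\Phi_\beta(A)+\epsilon$, and let $\epsilon\to0$. The result is $A\le c_\beta\Phi_\beta(A)$.

If $A\in\operatorname{End}_G(\mathcal H)$, then $\Phi_\beta(A)$ commutes with $H$, $C$ and $\rho$. Average $\pi(g)\Phi_\beta(A)\pi(g)^{-1}$ over the finite set $G/HC$. This gives a normal conditional expectation onto $\operatorname{End}_{\mathcal G}(\mathcal H)$ satisfying the same inequality. As $\beta\to0$ we have $c_\beta\to2^n$, and any pointwise weak-$*$ cluster point is the required $\Phi$.

*Proof of (1).* If $\mathcal H$ is irreducible, $\Phi$ is a state, and it is at least $2^{-n}$ on each nonzero projection. So $\operatorname{End}_G(\mathcal H)$ has no orthogonal family of more than $2^n$ nonzero projections.

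For sharpness, take $G=\mathbb R\times\{\pm1\}^n$ and $\mathfrak g=\mathbb RZ\oplus\mathbb R^n$, with $Z$ central and $[e_i,e_j]=\delta_{ij}Z$. Let $\mathfrak g$ act on the Clifford algebra of $\mathbb R^n$ by left multiplication, and let $\{\pm1\}^n$ act by sign changes. The $2^n$ monomials afford distinct characters of $G$. Each monomial is invertible, so the representation is irreducible.

*Proof of (2).* The range of a normal conditional expectation on a type I von Neumann algebra is type I [To]. Step 4 provides such an expectation, which proves the first assertion.

The $C^*$-algebra of $\mathcal G$ acts through the closed span of the bounded operators $a\,\pi(\varphi)$, with $a$ in the enveloping algebra of $\mathfrak g$ and $\varphi\in C_c^\infty(G\times\mathbb Z_2)$ [NS2]. If $C^*(G)$ is liminal and $\mathcal H$ is irreducible, each $\pi(\varphi)$ is compact by (1). By the Dixmier–Malliavin theorem, $\varphi$ is a finite sum of convolution products. So $a\,\pi(\varphi)$ is compact too. ∎

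## 5. Existence: proof of Theorem A

Let $F_\lambda$ be the quotient of $U$ by the radical of $\langle\ ,\ \rangle_\lambda$. It is a $U$-module with a nondegenerate invariant Hermitian form. It is the orthogonal sum of the finite-dimensional images $F_\lambda(\gamma)$ of $U^+_\gamma U(\mathfrak c)$.

Let $\Lambda_0$ be the set of $\mu\in\mathfrak t^*$ for which $\langle\ ,\ \rangle_\mu$ is semidefinite on $U_0$. These are the unitary lowest weights of the Lie algebra $\mathfrak h_0$.

**Proposition 5.1.** *A weight $\lambda$ lies in $\Lambda$ if and only if the following hold for each $\gamma$ in the finite set $\Gamma$:*

*(a) the form is positive definite on $F_\lambda(\gamma)$;*

*(b) if $F_\lambda(\gamma)$ contains a nonzero vector killed by $\mathfrak n_0^-$, then $\lambda+\gamma\in\Lambda_0$.*

*Proof.* If $v,w$ are killed by $\mathfrak n_0^-$ and $v$ has weight $\mu$, then
$$\langle av,bw\rangle=\langle a,b\rangle_\mu\,\langle v,w\rangle\qquad(a,b\in U_0).\tag{5.1}$$
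This proves necessity.

Conversely, the vectors of $F_\lambda(\gamma)$ killed by $\mathfrak n_0^-$ form the orthogonal complement of $F_\lambda(\gamma)\cap\mathfrak n_0^+F_\lambda$. For $\gamma\in\Gamma$ it is a direct complement, by (a). For $\gamma\notin\Gamma$ we have $F_\lambda(\gamma)\subset\mathfrak n_0^+F_\lambda$, by (4.1). Induction on $\gamma(E)$ shows that these vectors generate $F_\lambda$ over $U_0$.

Choose an orthonormal basis of them consisting of weight vectors. By (5.1), its members generate mutually orthogonal $U_0$-modules. By (b), the form is semidefinite on each. ∎

Call $\mu\in\mathfrak t^*$ *integral* if $e^{i\mu}$ is a character of $T$. Roots are integral. The next lemma is the usual construction of the holomorphic discrete series; compare [N].

**Lemma 5.2.** *There is a constant $k$ such that every integral $\mu$ with $h_\mu\ge k\,h_{f_0}$ lies in $\Lambda_0$.*

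*Proof.* The subalgebra $\mathfrak t_{\mathbb C}+\mathfrak n_0^+$ defines an invariant complex structure on $H/T$. The form $h_{f_0}$ defines an invariant Hermitian metric. This metric is Kähler because the Kirillov form of $f_0$ is closed, and complete because it is homogeneous.

Let $\mathcal L_\mu$ be the Hermitian line bundle whose holomorphic sections are the functions $\phi$ on $H$ that satisfy $\phi(ht)=e^{-i\mu}(t)\phi(h)$ and are killed by right derivatives along $\mathfrak n_0^+$. Its curvature is $h_\mu$. The canonical bundle has invariant, hence bounded, curvature.

We use a standard consequence of the $L^2$ estimate for $\bar\partial$ [De], obtained with a cut-off logarithmic weight. On a complete Kähler manifold with a base point there is a constant $k_0$ with the following property. If a line bundle has curvature at least $k_0$ times the metric, its product with the canonical bundle has a holomorphic $L^2$ section that does not vanish at the base point.

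So for large $k$, evaluation at $1$ is a nonzero functional on the unitary $H$-module of holomorphic $L^2$ sections of $\mathcal L_\mu$. Let $v$ represent it, so that $\phi(h)=\langle\phi,hv\rangle$. The vector $v$ is weakly smooth, hence smooth. It has weight $\mu$ and is killed by $\mathfrak n_0^-$. By (5.1), $\mu\in\Lambda_0$. ∎

**Proposition 5.3.** *There are a compact neighbourhood $V$ of $f_0$ in $\mathfrak t^*$ and a number $s_0>0$ such that every integral $\lambda$ in $\Sigma=\bigcup_{s\ge s_0}sV$ belongs to $\Lambda$ and satisfies $B_\lambda>0$.*

*Proof.* Choose $V$ so that $B_\ell>0$ and $h_\ell>0$ for $\ell\in V$. For large $s_0$, Lemma 5.2 gives condition (b) of Proposition 5.1.

To prove (a), filter $U$ by giving $\mathfrak t$ degree 2 and giving $\mathfrak n^\pm$ and $\mathfrak c_1$ degree 1. In the associated graded algebra $\mathfrak t$ is central, and the bracket of two generators of degree 1 is its $\mathfrak t$-component. These are the canonical commutation and anticommutation relations.

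Let $a,b$ be PBW basis elements of $U^+\cdot\bigwedge\mathfrak c_{1,\mathbb C}$ of degrees $j,l$. It follows that, as $s\to\infty$,
$$s^{-(j+l)/2}\langle a,b\rangle_{s\ell}$$
converges uniformly for $\ell\in V$. The limit is the Fock inner product on
$$\operatorname{Sym}(\mathfrak n_0^+)\otimes\textstyle\bigwedge\mathfrak n_1^+\otimes\bigwedge\mathfrak c_{1,\mathbb C}$$
defined by $h_\ell$, $B_\ell$ and $\frac12B_\ell$, and is positive definite. Only finitely many basis elements have weight in $\Gamma$. So their Gram matrix is positive definite for all large $s$. ∎

*Proof of Theorem A, (3)⇒(1).* Induction from an open subgroup of finite index preserves faithfulness, so we may assume $G=HC$.

The closure $\overline T$ of $T$ in $G$ is a connected abelian normal subgroup of $C$ that acts trivially on $\mathfrak c$. Call a character of $\overline T$ *large* if its restriction to $T$ is $e^{i\lambda}$ with $\lambda\in\Sigma$.

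The characters form a cocompact subgroup of $(\operatorname{Lie}\overline T)^*$, and the inverse image of $\Sigma$ in this space contains balls of every radius. Hence every character is a quotient of two large ones. We may therefore choose a nonempty countable family of large characters $\chi$ that separates the points of $\overline T$. Put
$$\mathcal K=\bigoplus_\chi\operatorname{Ind}_{\overline T}^C(\chi\otimes\mathrm{Cl}_\lambda),\qquad(\hat x\phi)(c)=\widehat{c^{-1}x}\;\phi(c)\quad(x\in\mathfrak c_1).$$
By Proposition 5.3, this is a Clifford system whose spectral measure is carried by weights $\ell$ with $B_\ell>0$. The group $C$ acts faithfully on it, since the kernel of each summand lies in $\ker\chi$.

Let $\mathcal H$ be the corresponding representation of $\mathcal G$. Take $0\ne v\in\mathcal K_c$, with spectral measure $\nu_v$. For $0\ne x\in\mathfrak g_1$, formula (3.3) gives
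$$2\|\hat xv\|^2=\int B_\ell(x,x)\,d\nu_v(\ell)>0.$$
So $\rho$ is injective. If $\pi(g)=1$, then $g$ acts trivially on $\mathfrak g_1$, and hence on $\mathfrak h$. Thus $g\in C$, and so $g=1$. ∎

## 6. Solvable supergroups: proof of Theorem D

Now let $G$ be connected, simply connected and solvable. The algebra $\mathfrak h$ need not be nilpotent: the supersymmetric harmonic oscillator gives an example.

### Structure

**Lemma 6.1.** *Let $x\mapsto\bar x$ be a linear surjection of finite-dimensional spaces. Let $A_x$ be commuting semisimple operators on its target, linear in $x$, with $A_x\bar y=-A_y\bar x$. Then all $A_x=0$.*

*Proof.* We have $A_x\bar x=0$, so $A_x^2\bar y=-A_xA_y\bar x=-A_yA_x\bar x=0$. ∎

We combine this with the Jacobi identity for odd elements,
$$[[x,y],z]+[[y,z],x]+[[z,x],y]=0.\tag{6.1}$$

**Lemma 6.2.** *Every $f\in\mathfrak g_0^+$ vanishes on $\mathfrak r_0$.*

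*Proof.* Let $\mathfrak j_1=\bigcap_{f\in\mathfrak g_0^+}\operatorname{rad}B_f$. This space is $G$-invariant, and equals $\operatorname{rad}B_{f_1}$ for a suitable finite sum $f_1$ of such forms. The ideal $\mathfrak j_0=[\mathfrak j_1,\mathfrak g_1]$ of $\mathfrak g_0$ is killed by all of $\mathfrak g_0^+$.

Hence $\mathfrak j_0$ acts on $\mathfrak g_1/\mathfrak j_1$ by $B_{f_1}$-skew operators. These commute, because $\mathfrak j_0$ is solvable. For $z\in\mathfrak j_1$, apply Lemma 6.1 to $A_x=\operatorname{ad}[z,x]$. It gives $[\mathfrak j_0,\mathfrak g_1]\subset\mathfrak j_1$. So $\mathfrak j$ is an ideal with positive quotient, and $\mathfrak r\subset\mathfrak j$. ∎

The normal subgroup with Lie algebra $\mathfrak r_0$ is closed and simply connected, and acts trivially on $\mathfrak g/\mathfrak r$. By Lemma 6.2, dividing by it and by $\mathfrak r$ changes neither the representations nor the orbit data. From now on $\mathfrak g$ is positive. Put
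$$\mathfrak v=[\mathfrak t,\mathfrak h],\qquad\mathfrak z=\{X\in\mathfrak t:[X,\mathfrak h]=0\},$$
so that $\mathfrak v_{\mathbb C}=\mathfrak n^+\oplus\mathfrak n^-$.

**Proposition 6.3.** *We have $[\mathfrak v,\mathfrak v]\subset\mathfrak z$ and $\Lambda=\{\lambda\in\mathfrak t^*:B_\lambda\ge0\}$.*

*Proof. The even roots.* By Lie's theorem, the elements of $\mathfrak h_0$ that act nilpotently on $\mathfrak h$ form a nilpotent ideal $\mathfrak m\supset[\mathfrak h_0,\mathfrak h_0]$. Thus $\mathfrak m=\mathfrak z\oplus\mathfrak v_0$.

Since $h_{f_0}>0$, no nonzero even root vector commutes with its conjugate. So every abelian ideal of $\mathfrak h_0$ contained in $\mathfrak m$ lies in $\mathfrak z$. In particular the centre of $\mathfrak m$ is $\mathfrak z$.

Let $\mathfrak m^k$ be the lower central series. If $k\ge2$ and $\mathfrak m^{k+1}\subset\mathfrak z$, then $[\mathfrak m^k,\mathfrak m^k]\subset\mathfrak m^{k+2}=0$, so $\mathfrak m^k\subset\mathfrak z$. Descending induction gives $[\mathfrak m,\mathfrak m]\subset\mathfrak z$.

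*The space $\mathfrak w=[\mathfrak m,\mathfrak g_1]$.* For $Y\in\mathfrak m$ we have $(\operatorname{ad}Y)^3=0$ on $\mathfrak h_0$. So for odd $x$, the bracket of the polynomial $e^{t\operatorname{ad}Y}x$ with itself has degree at most 2 in $t$. Nonzero odd elements have nonzero squares, so $(\operatorname{ad}Y)^2x=0$. The operators $\operatorname{ad}Y$ commute, and polarization gives $[\mathfrak m,\mathfrak w]=0$.

For $w\in\mathfrak w$ it follows that
$$[[Y,x],w]=[Y,[x,w]].\tag{6.2}$$
Thus $[\mathfrak w,\mathfrak w]$ lies in $\mathfrak m$ and commutes with $\mathfrak m$. Hence $[\mathfrak w,\mathfrak w]\subset\mathfrak z$.

The algebra $\mathfrak h_0=\mathfrak t+\mathfrak m$ acts on $\mathfrak w$ and on $\mathfrak g_1/\mathfrak w$ by commuting semisimple operators. By (6.1), Lemma 6.1 applies to $w\mapsto\operatorname{ad}[x,w]$ on $\mathfrak w$, and to $x\mapsto\operatorname{ad}[x,w]$ on $\mathfrak g_1/\mathfrak w$. So $[x,w]$ acts by zero on both spaces. By (6.2) it maps $\mathfrak m$ into $\mathfrak z$. It therefore acts nilpotently on $\mathfrak h$, and lies in $\mathfrak m$. This shows that $\mathfrak m+\mathfrak w$ is an ideal of $\mathfrak h$.

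*The odd roots.* The quotient $\mathfrak h/(\mathfrak m+\mathfrak w)$ has even part $\mathfrak t/\mathfrak z$. After complexification, this even part is spanned by brackets $[y,y']$ of odd vectors of opposite weights $\beta,-\beta$.

Suppose the quotient has an odd vector $x\ne0$ of weight $\alpha\ne0$. If $\beta\neq\pm\alpha$, then $[x,y]=[x,y']=0$, and (6.1) gives $\alpha([y,y'])=0$. If $\beta=\alpha$, then $[y,y]=0$, and (6.1) for $y,y,y'$ gives the same conclusion. The case $\beta=-\alpha$ is symmetric. So $\alpha=0$, a contradiction. Hence $\mathfrak v_1\subset\mathfrak w$, and $[\mathfrak v,\mathfrak v]\subset\mathfrak z$.

*The set $\Lambda$.* We already know that $B_\lambda\ge0$ on $\Lambda$. Conversely, let $B_\lambda\ge0$. For $X\in\mathfrak v_0$, the polynomial $\lambda(e^{t\operatorname{ad}X}E)$ is nonnegative and has degree at most 2. So $h_\lambda\ge0$ by (2.1). Since $[\mathfrak v,\mathfrak v]$ is central, the form $\langle\ ,\ \rangle_\lambda$ on $U^+U(\mathfrak c)$ is exactly the product of the Fock form for $h_\lambda,B_\lambda$ with the trace form of $\mathrm{Cl}_\lambda$. It is therefore semidefinite. ∎

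### Two results from the ordinary theory

**Duflo's construction** [Du]. Let $Q$ be a solvable Lie group, possibly disconnected, with Lie algebra $\mathfrak q$. A *Duflo datum* is a pair $(g,\tau)$, where $g\in\mathfrak q^*$ and $\tau$ is a genuine irreducible unitary representation of the metaplectic cover of $Q_g$ with differential $ig$. Duflo defines an injection $(g,\tau)\mapsto T_{g,\tau}$ from conjugacy classes of data to $\widehat Q$, by the following recursion.

If $\dim Q\le1$, then $T_{g,\tau}=\operatorname{Ind}_{Q_g}^Q\tau$. Otherwise let $N$ be the nilradical, let $u=g|_{\operatorname{Lie}N}$, and let $\pi_u$ be the Kirillov representation, with metaplectic extension $\tilde\pi_u$. Mackey's bijection
$$W_1\mapsto\operatorname{Ind}_{Q_uN}^Q(W_1\otimes\tilde\pi_u)$$
parametrizes the irreducible representations carried by the orbit of $\pi_u$. Here $W_1$ runs over the genuine irreducible representations of the double cover of $Q_u$ that equal $e^{iu}$ on $N_u$. They factor through a group $Q_1$ of smaller dimension. The classes of data of $Q$ over $u$ correspond bijectively to the classes of data $(g_1,\tau_1)$ of $Q_1$ satisfying the same two conditions. By definition, $T_{g,\tau}$ is the image of $T_{g_1,\tau_1}$.

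**Transitivity.** Consider a separable crossed product of a liminal algebra by an amenable group. By the Gootman–Rosenberg–Sauvageot theorem ([GR]; [W, Theorem 8.21]), every primitive ideal is the kernel of a representation induced from an irreducible covariant representation of a stabilizer, lying over one point of the spectrum. The induced representation is irreducible [Ta]. Therefore *an irreducible covariant representation that is determined by its kernel is carried by one orbit*.

Its little group representation is again determined by its kernel. Indeed, tensor products and induction preserve weak equivalence, and Mackey's correspondence is injective.

Apply this to $C^*(N)\rtimes Q$ at each step of Duflo's recursion. Induction on $\dim Q$ gives the following statement.

> **(∗)** Every irreducible representation of $Q$ that is determined by its kernel is some $T_{g,\tau}$.

### The correspondence

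**Step 1: reduction to an ordinary group.** Fix a point $(\lambda,S')$ of the spectrum of $\mathcal A$. Put
$$M=\mathfrak n^+/\{x:\lambda([x,\mathfrak n^-])=0\}.$$
This is a graded Hermitian space on which $C_\lambda$ acts unitarily. Let $\delta=\det_{M_0}/\det_{M_1}$.

By Proposition 6.3, $M$ is a $\mathfrak c$-module and $\mathfrak t=\mathfrak z+[\mathfrak c_1,\mathfrak c_1]$. Supertraces vanish on brackets, so $d\delta=0$ on $\mathfrak t$.

Let $Q$ be the double cover of $C_{\lambda,S'}$ that acts on $S'\otimes\delta^{1/2}$. It is the sum of the spin cover and the square root cover of $\delta$. By (3.4), the irreducible systems over the orbit of $(\lambda,S')$ correspond to the genuine irreducible representations $W$ of $Q$ on which $\mathfrak t$ acts by $i\lambda$.

The ideal $\mathfrak t$ lies in the nilradical of $\mathfrak q$, and $\lambda$ is $Q$-invariant. So the recursion shows that $T_{g,\tau'}$ is such a representation exactly when $g|_{\mathfrak t}=\lambda$ and $\tau'$ is also genuine for $Q\to C_{\lambda,S'}$. To a quadruple $(\lambda,S',g,\tau')$ with these properties, we assign the representation of $\mathcal G$ whose ground space is
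$$\operatorname{Ind}_{C_{\lambda,S'}}^C\big(S'\otimes\delta^{1/2}\otimes T_{g,\tau'}\big).\tag{6.3}$$
This assignment is injective on $C$-conjugacy classes.

Suppose $\mathcal G$ is type I. Clifford systems are the representations of a quotient of $\mathcal A\rtimes C$, and this quotient is type I by Theorem C. So every irreducible system is determined by its kernel. By transitivity and (∗), it has the form (6.3).

It remains to identify classes of quadruples with classes of orbit data.

**Step 2: matching the orbits.** Let $\mathfrak l=\operatorname{Lie}C$. Then $\mathfrak g_0=\mathfrak l\oplus\mathfrak v_0$ and $G=\exp(\mathfrak v_0)\,C$.

For $f\in\mathfrak g_0^+$, the function $Y\mapsto f(e^{\operatorname{ad}Y}E)$ on $\mathfrak v_0$ is a nonnegative polynomial of degree at most 2, so it attains a minimum. Move $f$ in its orbit so that the minimum is at $0$. Then $f$ vanishes on $[\mathfrak v_0,E]=\mathfrak v_0$.

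Suppose that $f$ and $\exp(Y)f$ both vanish on $\mathfrak v_0$, where $Y\in\mathfrak v_0$. Then $f([Y,\mathfrak v_0])=0$, and also $f([Y,\mathfrak l])=0$. So $Y$ fixes $f$. With Proposition 6.3, this gives
$$\mathfrak g_0^+/G=\{f\in\mathfrak l^*:f|_{\mathfrak t}\in\Lambda\}/C.$$
It also shows that, for $f$ vanishing on $\mathfrak v_0$, the quotient $G_f/C_f$ is the vector space $\mathfrak v_0\cap\mathfrak g_0(f)$.

Put $\lambda=f|_{\mathfrak t}$, $\mathfrak q=\mathfrak l(\lambda)$ and $g=f|_{\mathfrak q}$. For $X\in\mathfrak t$ we have $\exp(X)f=f-\lambda([X,\cdot\,])$ on $\mathfrak l$. So $T$ acts transitively on the affine space of extensions of $g$ to $\mathfrak l$. Finally, $S=S'\otimes\bigwedge M_1$ matches the graded Clifford modules equivariantly.

Hence the $G$-classes of pairs $(f,S)$ correspond to the $C$-classes of triples $(\lambda,S',g)$. The stabilizers are $G_{f,S}$ and $C_{f,S}T$. Each contains $C_{f,S}$ with contractible quotient.

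**Step 3: matching $\tau$ and $\tau'$.** Both inclusions of $C_{f,S}$ induce isomorphisms on $\pi_0$ and $\pi_1$, and the same holds for the double covers. So restriction to the cover of $C_{f,S}$ is a bijection on representations with the prescribed invariant scalar differential. We need only compare the two covers over $C_{f,S}$.

We use the standard properties of these covers (see [Du] for the metaplectic case). They add under direct sums. Over a unitary group, the metaplectic and spin covers both equal the square root cover of the determinant. Reduction by an invariant isotropic subspace identifies genuine representations of the metaplectic covers, through multiplication by a locally constant character with values in the fourth roots of unity.

As a symplectic space, $\mathfrak g_0/\mathfrak g_0(f)=\mathfrak l/\mathfrak l(f)\oplus M_0$. Also $S=S'\otimes\bigwedge M_1$. So over $C_{f,S}$, the cover $\widetilde G_{f,S}$ is the sum of the cover $Q$ and the metaplectic cover of $\mathfrak l/\mathfrak l(f)$. The image of $\mathfrak t$ in $\mathfrak l/\mathfrak l(f)$ is invariant and isotropic, and the reduced space is $\mathfrak q/\mathfrak q(g)$. This gives the required bijection $\tau\leftrightarrow\tau'$. Together with (6.3), it proves the first part of Theorem D.

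If $G$ is exponential, then it is type I, and each $G_f$ is connected and simply connected. So each pair $(f,S)$ carries exactly one $\tau$. The choices of $S$ differ by parity change, which changes the parity of (6.3). This proves the last assertion. ∎
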